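\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\def\Ex{{\mathbb E}}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}
\def\Log{\operatorname{Log}}
\def\tr{\operatorname{tr}}
\def\diam{\operatorname{diam}}
\def\HS{\mathrm{HS}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\bu{\mathbf u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Chevet-type inequalities for dependent entries]{Chevet-type inequalities for Gaussian matrices with dependent entries and estimates for their $\ell_p\to\ell_q$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Chevet-type inequality for Gaussian matrices with an arbitrary covariance and for arbitrary index sets. Its error term is governed by the norm of the covariance matrix of the entries. We then show that for $1<p\le 2\le q<\infty$ the expected $\ell_p^n\to\ell_q^m$ norm of any centered Gaussian matrix is determined by two explicit variance parameters, up to constants depending only on $p,q$ and an additive term equal to a weak variance times a power of $\log(mn)$. This extends to $\ell_p\to\ell_q$ norms an estimate of Bandeira, Boedihardjo and van Handel for the spectral norm. The proofs replace the moment method by an entropy bound for polynomial maps.
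\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Chevet-type bounds without independence}

For a centered Gaussian $m\times n$ matrix $X$ and nonempty bounded sets $S\subset\er^m$, $T\subset\er^n$, put
\[
W(X;S,T)=\sup_{t\in T}\Ex\sup_{s\in S}\ip{Xt}{s}+\sup_{s\in S}\Ex\sup_{t\in T}\ip{Xt}{s}.
\]
When the entries of $X$ are iid, Chevet's inequality \cite{Ch} reads
\begin{equation}\label{eq:chevet}
\Ex\sup_{s\in S,t\in T}\ip{Xt}{s}\sim W(X;S,T).
\end{equation}
The symbols $\lesssim$ and $\sim$ hide absolute constants, unless a subscript indicates a dependence, and $C$ is an absolute constant which may change from line to line. We write $|\cdot|$ for the Euclidean norm, $B_p^n$ for the unit ball of $\ell_p^n$, $p^*=p/(p-1)$, and $\Log x=1\vee\ln x$.

Lata{\l}a and Strzelecka \cite{LS1} found the counterpart of \eqref{eq:chevet} for iid Weibull entries and used it to compute $\ell_p\to\ell_q$ norms of matrices with a tensor variance profile. Inequalities of this kind are valuable because they apply to norms which cannot be read from the spectrum. The usual proof of \eqref{eq:chevet}, however, needs the covariance of $X$ to be a tensor product. Our aim is to remove this restriction.

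Every centered Gaussian matrix has the form $X=\sum_{k=1}^Kg_kA_k$, where $K\le mn$, the $g_k$ are iid standard Gaussians and the $A_k$ are deterministic. Let $A_w=\sum_kw_kA_k$ for $w\in\er^K$, and
\[
\sigma(X)=\|\Ex X^TX\|^{1/2}\vee\|\Ex XX^T\|^{1/2},\qquad v(X)=\sup_{|w|\le1}\|A_w\|_{\HS}.
\]
Thus $v(X)^2$ is the largest eigenvalue of the covariance matrix of the $mn$ entries. For Euclidean balls $W\sim\sigma(X)$, and the noncommutative Khintchine inequality \cite{LPP} gives \eqref{eq:chevet} up to a factor $\sqrt{\Log(mn)}$. After the work of Tropp \cite{Tr2} and of Bandeira and Boedihardjo \cite{BB}, Bandeira, Boedihardjo and van Handel \cite{BBvH} proved that
\begin{equation}\label{eq:bbvh}
\Ex\|X\|_{\ell_2^n\to\ell_2^m}\lesssim\sigma(X)+v(X)\Log^{3/2}(mn).
\end{equation}
So \eqref{eq:chevet} holds for Euclidean balls as soon as $v(X)$ is a little smaller than $\sigma(X)$. These arguments are spectral. Our first result shows that the phenomenon is not confined to the spectral norm.

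\begin{thm}\label{thm:chevet}
Let $X$ be a centered Gaussian $m\times n$ matrix and let $S\subset B_2^m$, $T\subset B_2^n$ be nonempty. Then for every integer $J\ge1$,
\[
\tfrac12W(X;S,T)\le\Ex\sup_{s\in S,t\in T}\ip{Xt}{s}
\lesssim J\Bigl(W(X;S,T)+(m+n)^{\frac1{2J}}\sqrt{v(X)\sigma(X)\Log(m+n)}\Bigr).
\]
\end{thm}

For general sets the error term has to involve more than $v(X)$ and logarithms; see Remark~\ref{rem:example}. For the balls of $\ell_p$ spaces we can do much better.

\subsection{Norms of Gaussian matrices}

Let $1<p\le2\le q<\infty$ and define
\[
D_1=\sup_{t\in B_p^n}\Bigl(\sum_{i\le m}\bigl(\Ex(Xt)_i^2\bigr)^{q/2}\Bigr)^{1/q},\qquad
D_2=\sup_{s\in B_{q^*}^m}\Bigl(\sum_{j\le n}\bigl(\Ex(X^Ts)_j^2\bigr)^{p^*/2}\Bigr)^{1/p^*}.
\]
Then $D_1+D_2\sim_{p,q}W(X;B_{q^*}^m,B_p^n)$. For independent entries $a_{i,j}g_{i,j}$, Gu\'edon, Hinrichs, Litvak and Prochno \cite{GHLP} conjectured that
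\begin{equation}\label{eq:indep}
\Ex\|X\|_{\ell_p^n\to\ell_q^m}\sim_{p,q}D_1+D_2+\Ex\max_{i,j}|a_{i,j}g_{i,j}|.
\end{equation}
This was proved in \cite{LvHY} for $p=q=2$ and in \cite{LS2} in general; the dependence on $p,q$ is studied in \cite{BMM}. The conjecture of \cite{APSS} for the other ranges of exponents was recently settled in \cite{PT}. For independent rows, bounds with logarithmic losses come from the method of \cite{GR}. Gaussian series of forms on $\ell_p$ with $p\ge2$ are treated in \cite{BGJLR}. We are not aware of an earlier analogue of \eqref{eq:bbvh} for a general covariance in our range with $(p,q)\ne(2,2)$, even with logarithms in front of $D_1+D_2$.

Our main theorem supplies one, with a dimension-free leading term. The weak parameter is
\[
v_{p,q}(X)=\sup_{|w|\le1}\max\Bigl\{\Bigl(\sum_{i\le m}|A_w^Te_i|^q\Bigr)^{1/q},\ \Bigl(\sum_{j\le n}|A_we_j|^{p^*}\Bigr)^{1/p^*}\Bigr\}\le v(X).
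\]
It depends only on the law of $X$, and it equals $\max_{i,j}|a_{i,j}|$ for independent entries.

\begin{thm}\label{thm:pq}
For $1<p\le2\le q<\infty$ there is $\gamma=\gamma(p,q)<\infty$ such that every centered Gaussian $m\times n$ matrix $X$ satisfies
\[
D_1+D_2\lesssim\Ex\|X\|_{\ell_p^n\to\ell_q^m}\lesssim_{p,q}D_1+D_2+v_{p,q}(X)\Log^\gamma(m+n).
\]
In particular, $\Ex\|X\|_{\ell_p^n\to\ell_q^m}\sim_{p,q}D_1+D_2$ whenever $v_{p,q}(X)\Log^\gamma(m+n)\le D_1+D_2$.
\end{thm}

Diagonal matrices show that necessarily $\gamma\ge1/2$. We have not optimized $\gamma$, so the error term is less precise than in the special cases \eqref{eq:bbvh} and \eqref{eq:indep}. Nor do we recover the sharp leading constant obtained in \cite{BBvH}. By the subgaussian comparison theorem \cite{Tal}, the upper bounds of both theorems also hold for $\sum_kY_kA_k$, where the $Y_k$ are independent, centered and subgaussian with constant one.

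As an illustration, consider matrices in which the variables are reused in an arbitrary pattern.

\begin{cor}\label{cor:pattern}
Let $X_{i,j}=a_{i,j}g_{\phi(i,j)}$, where each value of $\phi$ occurs at most once in every row and column, and at most $k$ times altogether. For $1<p\le2\le q<\infty$,
\[
\Ex\|X\|_{\ell_p^n\to\ell_q^m}\lesssim_{p,q}\max_j\|(a_{i,j})_i\|_q+\max_i\|(a_{i,j})_j\|_{p^*}
+k^{1/(p^*\wedge q)}\Log^\gamma(m+n)\max_{i,j}|a_{i,j}|,
\]
and the first two terms give a lower bound. If $m=n$, $a_{i,j}\equiv1$ and $k\le n^{1-\ve}$, then for all nonempty $S,T\subset B_2^n$,
\[
\Ex\sup_{s\in S,t\in T}\ip{Xt}{s}\lesssim_\ve
\sup_{t\in T}|t|\,\Ex\sup_{s\in S}\sum_ig_is_i+\sup_{s\in S}|s|\,\Ex\sup_{t\in T}\sum_jg_jt_j+n^{1/2-\ve/8}.
\]
\end{cor}

Hence an $n\times n$ matrix of this form with $a_{i,j}\equiv1$ has $\ell_p\to\ell_q$ norm of the same order as an iid matrix, even if each variable is repeated $n/\Log^{\gamma(p^*\wedge q)}n$ times.

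Both theorems rest on Proposition~\ref{prop:local}. It says that, after the index set is cut into few pieces, a Gaussian quadratic form can be covered as efficiently as its linearization. Several ideas in the proofs come from elsewhere. The square root of a Gram matrix in Lemma~\ref{lem:poly} is the ``pretty good measurement'' of quantum information theory \cite{BK}, applied here to coherent states, and the commutator estimate there is a variant of the Araki--Yamagami inequality \cite{AY}. Reducing a covariance by an exponential tilt is in the spirit of Eldan \cite{El}. In Section~\ref{sect:norms} we use Maurey's empirical method \cite{Ca}, Fernique's functional \cite{Tal}, and an argument of Garsia \cite{Ga}.

Theorem~\ref{thm:chevet} is proved in Section~\ref{sect:chevet}. Section~\ref{sect:norms} is devoted to Theorem~\ref{thm:pq} and Corollary~\ref{cor:pattern}.

\section{Proof of the Chevet-type bound}\label{sect:chevet}

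We work with symmetric $d\times d$ matrices $X=\sum_kg_kA_k$. A rectangular matrix will be replaced by its dilation $\bigl(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\bigr)$, with $d=m+n$. This preserves $\sigma$ and multiplies $v$ by $\sqrt2$. Put
\[
A(u,h)=(\ip{A_ku}{h})_{k\le K},\qquad F(u)=A(u,u),\qquad M(u)=\Ex(Xu)(Xu)^T.
\]
The map $A$ is symmetric and bilinear, and with $g=(g_k)_{k\le K}$,
\[
\ip{Xu}{u}=\ip g{F(u)},\qquad M(u)h=A_{A(u,h)}u,\qquad\ip{M(u)h}h=|A(u,h)|^2.
\]

We start with an entropy bound for polynomial images. The Hilbert--Schmidt norm of an array is the Euclidean norm of all its entries.

\begin{lem}\label{lem:poly}
Let $V\subset B_2^d$, $\eta>0$, and let $N\ge1$ be an integer. Let $R\colon\er^d\to\er^l$ be a polynomial map with $\|\nabla R\|_{\HS}\le\eta\sqrt N$ on $V$. Assume that either $\deg R\le2$, or $\deg R=3$ and $\|\nabla^2R\|_{\HS}\le\eta N$ on $V$. Then $V$ splits into at most $16(d+1)^{4N}$ sets whose images under $R$ have diameter at most $4\eta$.
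\end{lem}

\begin{proof}
Let $u_1,\dots,u_\nu\in V$ satisfy $|R(u_a)-R(u_b)|>2\eta$ for $a\ne b$. It suffices to show that $\nu\le16(d+1)^{4N}$. Let $\gamma_d$ be the standard Gaussian measure and consider the unit vectors
\[
\psi_u(x)=\exp\bigl(\sqrt N\ip xu-N|u|^2\bigr)\in L_2(\gamma_d).
\]
The measure $\psi_u\psi_{u'}\,d\gamma_d$ is $\ip{\psi_u}{\psi_{u'}}$ times the Gaussian law with mean $\sqrt N(u+u')$ and covariance $I$. For a coordinate $f$ of $R$ put
\[
\chi_u(x)=\Bigl(\frac{\ip{\nabla f(u)}y}{2\sqrt N}+\frac{\ip{\nabla^2f(u)}{yy^T-I}}{12N}\Bigr)\psi_u(x),\qquad y=x-2\sqrt Nu,
\]
omitting the second summand if $\deg R\le2$. The two summands are orthogonal, with squared norms $|\nabla f(u)|^2/(4N)$ and $\|\nabla^2f(u)\|_{\HS}^2/(72N^2)$. Hence $\sum_f\|\chi_u\|^2\le\eta^2/2$ for $u\in V$.

With $h=u'-u$, every polynomial of degree at most three satisfies
\[
f(u')-f(u)=\tfrac12\ip{\nabla f(u)+\nabla f(u')}h+\tfrac1{12}\ip{\nabla^2f(u)-\nabla^2f(u')}{hh^T},
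\]
and the last term vanishes in degree at most two. Therefore
\begin{equation}\label{eq:comm}
\ip{\chi_u}{\psi_{u'}}-\ip{\psi_u}{\chi_{u'}}=\bigl(f(u')-f(u)\bigr)\ip{\psi_u}{\psi_{u'}}.
\end{equation}
Let $\Psi,\Xi\colon\er^\nu\to L_2(\gamma_d)$ have columns $\psi_{u_a}$ and $\chi_{u_a}$, and let $\Phi=\operatorname{diag}(f(u_a))$. Take the polar decomposition $\Psi=OH$, where $H=(\Psi^*\Psi)^{1/2}$, and put $E=O^*\Xi$. By \eqref{eq:comm},
\[
E^TH-HE=H^2\Phi-\Phi H^2.
\]
In an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_i\ge0$, this gives $|\lambda_i-\lambda_j||\Phi_{ij}|\le|E_{ij}|\vee|E_{ji}|$. Thus $\|H\Phi-\Phi H\|_{\HS}^2\le2\|\Xi\|_{\HS}^2$. Returning to the standard basis and summing over $f$, we get
\[
\sum_{a,b}H_{ab}^2|R(u_a)-R(u_b)|^2\le\nu\eta^2.
\]
So $\sum_{a\ne b}H_{ab}^2\le\nu/4$. The rows of $H$ are unit vectors and $H_{aa}\ge0$, whence $\tr H\ge\sum_aH_{aa}^2\ge3\nu/4$.

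On the other hand, $\tr H$ is the trace norm of $\Psi$. The squared norms of the Hermite components of $\psi_u$ form the Poisson distribution with mean $N|u|^2\le N$. So $\psi_u$ lies within distance $1/2$ of the space of polynomials of degree at most $4N$, which has dimension at most $(d+1)^{4N}$. Projecting onto this space gives $\tr H\le(\nu(d+1)^{4N})^{1/2}+\nu/2$. The two estimates of $\tr H$ yield the claim.
\end{proof}

\begin{prop}\label{prop:local}
Let $X$ be symmetric, let $V\subset B_2^d$ be finite, and let $\kappa>0$ satisfy $v(X)^2\tr M(u)\le\kappa^2$ for $u\in V$. Let $N\ge1$ be an integer.
\begin{itemize}
\item[(a)] $V$ splits into at most $\exp(CN\Log d)$ sets whose images under $M$ have Hilbert--Schmidt diameter at most $8\kappa/\sqrt N$.
\item[(b)] Suppose that $\bar M$ is positive semidefinite and that, for all $u,u'\in V$,
\[
\|M(u)-\bar M\|_{\HS}\le8\kappa/\sqrt N,\qquad|\bar M^{1/2}(u-u')|\le\Delta.
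\]
Then $V$ splits into at most $\exp(CN\Log d)$ sets whose images under $F$ have diameter at most $C(\Delta+\sqrt{\kappa/N})$.
\end{itemize}
\end{prop}

\begin{proof}
For $u\in V$ the array $(\sum_k(A_k)_{ij}(A_ku)_l)_{i,j,l}$ has squared norm
\[
\sum_l\|A_{A(u,e_l)}\|_{\HS}^2\le v(X)^2\tr M(u)\le\kappa^2.
\]
The derivative of $u\mapsto A_{F(u)}$ is twice this array. The derivative of $M$ is a sum of two arrays obtained from it by permuting indices. So both quadratic maps have derivatives of norm at most $2\kappa$ on $V$, and Lemma~\ref{lem:poly} gives (a).

For (b), we first split $V$ in the same way, and so may assume that $\|A_{F(u)}-A_{F(u_0)}\|_{\HS}\le8\kappa/\sqrt N$ on $V$ for some $u_0\in V$. Consider the cubic map
\[
R(u)=M(u)u-(A_{F(u_0)}+2\bar M)u,\qquad\nabla R(u)=A_{F(u)}-A_{F(u_0)}+2(M(u)-\bar M).
\]
On $V$ we have $\|\nabla R\|_{\HS}\le24\kappa/\sqrt N$ and $\|\nabla^2R\|_{\HS}\le6\kappa$. After one more use of Lemma~\ref{lem:poly} we may assume that $\diam R(V)\le96\kappa/N$.

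Let $u$ be any random element of $V$, with mean $\bar u$ and covariance $\Sigma$. Put $\tilde u=u-\bar u$ and $\tilde F=F(u)-\Ex F(u)$. Since $A(u,\tilde u)=\tilde F+\Ex F(\tilde u)-A(\bar u,\tilde u)$,
\[
\Ex\ip{M(u)u}{\tilde u}=\Ex\ip{F(u)}{A(u,\tilde u)}
=\Ex|\tilde F|^2+\tr(A_{\Ex F(u)}\Sigma)-\Ex\ip{\tilde F}{A(\bar u,\tilde u)}.
\]
The last expectation is at most $\frac12\Ex|\tilde F|^2+\frac12\tr(M(\bar u)\Sigma)$, and $M(\bar u)\le\Ex M(u)$. Hence
\begin{align}
\tfrac12\Ex|\tilde F|^2
&\le\Ex\ip{R(u)}{\tilde u}+\tr\Bigl(\bigl(A_{F(u_0)}-A_{\Ex F(u)}+2\bar M+\tfrac12\Ex M(u)\bigr)\Sigma\Bigr)\notag\\
&\lesssim\frac\kappa N+\Delta^2+\frac\kappa{\sqrt N}\|\Sigma\|_{\HS}.\label{eq:var}
\end{align}
Here we used $\Ex\tilde u=0$, $\tr\Sigma\le1$ and $\tr(\bar M\Sigma)\le\Delta^2$.

Suppose that $u_1,\dots,u_\nu\in V$ have $\rho$-separated images under $F$, and $\nu\ge2e^{2N}$. Let $\theta\in\er^d$ maximize
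\[
\ln\sum_ae^{N\ip\theta{u_a}}-N|\theta|^2/2,
\]
and let $u=u_a$ with probability proportional to $e^{N\ip\theta{u_a}}$. The first order condition gives $\theta=\bar u\in B_2^d$. So every atom has mass at most $e^{2N}/\nu\le1/2$, and $\Ex|\tilde F|^2\ge\rho^2/4$. The second order condition gives $\Sigma\le I/N$, so $\|\Sigma\|_{\HS}^2\le1/N$. By \eqref{eq:var}, $\rho^2\lesssim\Delta^2+\kappa/N$. Consequently a maximal $C(\Delta+\sqrt{\kappa/N})$-separated subset of $F(V)$ has fewer than $2e^{2N}$ points, which proves (b).
\end{proof}

We shall use Talagrand's majorizing measure theorem \cite{Tal} in the following form. Every finite $T\subset\er^d$ has partitions $\cB_j$, $j\ge0$, with $|\cB_j|\le2^{2^j}$ and
\begin{equation}\label{eq:mm}
\max_{t\in T}\sum_j2^{j/2}\diam\cB_j(t)\lesssim\Ex\max_{t\in T}\ip Gt.
\end{equation}
Here $\cB_j(t)$ is the cell containing $t$, and $G$ is a standard Gaussian vector. In the opposite direction we need an averaged form of the usual chaining bound.

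\begin{lem}\label{lem:chain}
Let $F_j$, $0\le j_0\le j\le j_1$, be maps from a finite set to $\beta B_2^K$. Assume that $F_j$ takes at most $\exp(C2^j)$ values and $F_{j_1}=F$. For any random element $\bu$ of this set, possibly depending on $g$,
\[
\Ex\ip g{F(\bu)}\lesssim2^{j_0/2}\beta+\sum_j2^{j/2}\Ex|F(\bu)-F_j(\bu)|.
\]
\end{lem}

\begin{proof}
Put $F_{j_0-1}=0$ and $z_j=F_j-F_{j-1}$. Let $\zeta_j$ be the maximum of $|\ip g{z/|z|}|$ over the nonzero values $z$ of $z_j$. The union bound gives $\Ex(\zeta_j-C2^{j/2})_+\le2^{-j}$. So $\Ex\ip g{z_j(\bu)}\le C2^{j/2}\Ex|z_j(\bu)|+2^{1-j}\beta$. It remains to sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chevet}]
The lower bound is obvious. For the upper bound we may assume that $S,T$ are finite and $X\ne0$. Write $W=W(X;S,T)$, pass to the dilation, and let $V=(S\times T)/\sqrt2\subset B_2^d$. We must bound $\Ex\max_V\ip g{F(u)}$, and we know that
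\begin{equation}\label{eq:lin}
\Ex\max_{u\in V}\ip G{M(u_0)^{1/2}u}=\Ex\max_{u\in V}\ip{Xu_0}u\le W\qquad\text{for }u_0\in V.
\end{equation}
Let $\kappa=v(X)\sigma(X)$. Then $|A(u,h)|\le(v(X)\wedge\sigma(X))|u||h|\le\sqrt\kappa|u||h|$.

Put $N_b=\lceil d^{b/J}\rceil$. For $0\le b<J$, split $V$ by Proposition~\ref{prop:local}(a) with $N=N_b$. In each cell choose a point $u_0$, and apply \eqref{eq:mm} to $M(u_0)^{1/2}V$. For $N_b\Log d\le2^j<N_{b+1}\Log d$, refine the cell by the $j$th of the resulting partitions, and then by Proposition~\ref{prop:local}(b) with $\bar M=M(u_0)$ and $N=N_b$. Choosing one value of $F$ on each final piece defines a map $F_j$ with at most $\exp(C2^j)$ values. By \eqref{eq:lin}, the sum of $2^{j/2}|F(u)-F_j(u)|$ over this range of $j$ is, for every $u$, at most
\[
CW+C\sqrt{N_{b+1}\Log d}\,\sqrt{\kappa/N_b}\lesssim W+d^{\frac1{2J}}\sqrt{\kappa\Log d}.
\]
For $2^j\ge d\Log d$, volumetric nets of $V$ give maps $F_j$ with $|F-F_j|\lesssim\sqrt\kappa\exp(-2^j/d)$, and we take $F_j=F$ once $j$ is large. These scales contribute at most $C\sqrt\kappa$. Apply Lemma~\ref{lem:chain} to the maximizer $\bu$, with $\beta=\sqrt\kappa$ and $2^{j_0}\sim\Log d$.
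\end{proof}

\begin{rem}\label{rem:example}
No bound of the form $(W+v(X))\Log^C(m+n)$ holds for all $S,T$ in the Euclidean balls. For large $k$, choose a set $\mathcal N$ of unit vectors in $\er^{2^k}$ with $\ln|\mathcal N|\sim2^k/k^2$ and $|\ip xy|\le1/k$ for $x\ne y$. Let $S=T=\{x^{\otimes k}:x\in\mathcal N\}$. Define $X$ by $\ip{Xt}s=\ip G{\operatorname{Sym}(s\otimes t)}$, where $\operatorname{Sym}$ is the orthogonal projection onto symmetric tensors of order $2k$. Then $v(X)=1$ and $\Log(m+n)\sim k^2$. For $x\ne y$,
\[
\Ex\ip{Xx^{\otimes k}}{y^{\otimes k}}^2=\binom{2k}k^{-1}\sum_{i=0}^k\binom ki^2\ip xy^{2i}\le3\cdot2^{-k},
\]
so $W\lesssim1$. But Sudakov's inequality, applied to the pairs $s=t$, gives $\Ex\sup_{S\times T}\ip{Xt}s\gtrsim2^{k/2}/k$.
\end{rem}

\section{Operator norms from $\ell_p$ to $\ell_q$}\label{sect:norms}

Fix $1<p\le2\le q<\infty$. Let $d=m+n$, $q_i=q$ for $i\le m$, and $q_i=p^*$ for $m<i\le d$. Put $\alpha_i=1-2/q_i$, $\pi_i(u)=|u_i|^{q_i^*}$, and
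\[
U=\Bigl\{u\in\er^d:\sum_i\pi_i(u)\le1\Bigr\},\qquad U_0=U\cap(4d)^{-1}\mathbb Z^d.
\]
The set $U$ is convex, symmetric, and contained in both $B_2^d$ and $B_{q^*}^m\times B_p^n$. Rounding towards zero shows that each of $B_{q^*}^m$ and $B_p^n$ lies in twice the convex hull of its points with coordinates in $(2d)^{-1}\mathbb Z$. For such points, $(s,t)/2\in U_0$. Hence the $\ell_p^n\to\ell_q^m$ norm of the original matrix is at most $8\max_{U_0}\ip g{F(u)}$, where $F$ is associated with the dilation.

We now denote the dilation by $X$, and define $K\times d$ matrices $P_i$ by $P_ih=A(e_i,h)$. Thus $M(u)_{ii}=|P_iu|^2$ and $P_i^Tw=A_we_i$. If the original matrix has $D_1,D_2\le1/2$ and $v_{p,q}\le\omega/2$, then
\begin{equation}\label{eq:norm}
\sum_i|P_iu|^{q_i}\le1\quad(u\in U),\qquad\sum_i\bigl(|P_i^Tw|/\omega\bigr)^{q_i}\le1\quad(|w|\le1).
\end{equation}
Put $\|x\|_A=\sup_{h\in U}|A(x,h)|$. By Young's inequality, \eqref{eq:norm} implies $\|u\|_A\le2\omega$ for $u\in U$. The same inequality gives, for any positive numbers $\pi_i$,
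\begin{equation}\label{eq:young}
\sum_i\pi_i^{\alpha_i}|y_iz_i|\le1+\sum_i\pi_i\qquad\text{if }\sum_i|y_i|^{q_i}\le1\text{ and }\sum_i|z_i|^{q_i}\le1.
\end{equation}

The trace of $M(u)$ may be a power of $d$, so Proposition~\ref{prop:local} is too weak if applied directly. The next lemma approximately covers $U_0$ by few coordinate ellipsoids, in whose geometry this trace is small.

\begin{lem}\label{lem:ell}
There is an integer $a=a(p,q)\ge1$ with the following property. Let $0<\ve\le1/2$, let $N\ge\ve^{-a}$ be an integer, and assume \eqref{eq:norm} with $0<\omega\le\ve^a$. Then $U_0$ has a partition into at most $\exp(CN\Log^2d)$ cells, each with a positive definite diagonal matrix $\Gamma$, such that
\begin{itemize}
\item[(i)] $|\Gamma z|^2\le\ve^{-a}$ whenever $\sum_i|z_i|^{q_i}\le1$;
\item[(ii)] for every $u$ in the cell there is $\hat u\in2U$ with $|\Gamma^{-1}\hat u|\le1$ and $\|u-\hat u\|_A\lesssim\ve N^{-1/2}\Log d$.
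\end{itemize}
\end{lem}

\begin{proof}
If $p=q=2$, take $\Gamma=I$ and $\hat u=u$. Otherwise let $\alpha$ be the least positive $\alpha_i$, put $a_0=1+3/\alpha$, and let $a\ge a_0+\max_iq_i+4$. We use the matrix Bernstein inequality \cite[Corollary~6.2.1]{Tr1}. If $Z$ is a random $d_1\times d_2$ matrix with $\|Z\|\le\beta$ and $\|\Ex ZZ^T\|\vee\|\Ex Z^TZ\|\le s^2$, then the average $\bar Z$ of $N$ independent copies satisfies
\begin{equation}\label{eq:bern}
\Ex\|\bar Z-\Ex Z\|\lesssim s\sqrt{\Log(d_1+d_2)/N}+\beta\Log(d_1+d_2)/N.
\end{equation}

\emph{Sampling.} Let $\theta=\omega\sqrt N/\ve$. Fix $x\in U_0$ supported on $\{i:q_i>2\}$ and write $\pi_i=\pi_i(x)$. Sums over $i$ in this step run over the support of $x$. Let $\Pi_i$ be the spectral projection of $P_i^TP_i$ for the interval $[0,\theta^2\pi_i^{2/q_i}]$. Let $Y$ equal $\operatorname{sgn}(x_i)\pi_i^{-1/q_i}P_i\Pi_i$ with probability $\pi_i$, and zero with the remaining probability. As $x$ varies, there are at most $Cd^2$ possible values of $Y$. Put $\Sigma_x=\Ex Y^TY+\ve^2I$. By \eqref{eq:norm} and \eqref{eq:young},
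\begin{equation}\label{eq:Y}
\|Y\|\le\theta,\qquad\|\Ex YY^T\|\le2\omega^2,\qquad\ip{\Sigma_xh}h\le\ve^2+\sum_i\pi_i^{\alpha_i}|P_ih|^2\quad(h\in U).
\end{equation}
Since $|(I-\Pi_i)h|\le|P_ih|/(\theta\pi_i^{1/q_i})$, we also have, for $h\in U$,
\begin{equation}\label{eq:trunc}
|A(x,h)-\Ex Yh|\le\frac1\theta\sup_{|w|\le1}\sum_i\pi_i^{\alpha_i}|P_i^Tw||P_ih|\le\frac{2\omega}\theta=\frac{2\ve}{\sqrt N}.
\end{equation}

The matrix $Z=Y\Sigma_x^{-1/2}$ satisfies the assumptions of \eqref{eq:bern} with $s=1$ and $\beta=\theta/\ve\le\sqrt N$. Together with \eqref{eq:trunc}, this gives an average $\bar Y_x$ of $N$ values of $Y$ such that
\begin{equation}\label{eq:sample}
|A(x,h)-\bar Y_xh|\lesssim N^{-1/2}\Log d\,\bigl(\ve+\ip{\Sigma_xh}h^{1/2}\bigr)\qquad(h\in U).
\end{equation}
Next apply \eqref{eq:bern} to $Z^TZ$, with $s^2=\beta=\theta^2/\ve^2$ and with
\[
N'=\lceil C\theta^2\ve^{-2}\Log d\rceil\lesssim\ve^{a_0}N\Log d
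\]
copies. We obtain a matrix $\hat\Sigma_x$, determined by $N'$ values of $Y$, with $\frac12\Sigma_x\le\hat\Sigma_x\le\frac32\Sigma_x$. Let $y(x)$ maximize $\ip{\hat\Sigma_xh}h$ over $h\in U$, the choice depending only on $\hat\Sigma_x$. Then $y(x)$ takes at most $\exp(CN'\Log d)$ values, and by \eqref{eq:Y},
\begin{equation}\label{eq:witness}
\sup_{h\in U}\ip{\Sigma_xh}h\le3\ve^2+3\sum_i\pi_i^{\alpha_i}|P_iy(x)|^2.
\end{equation}

\emph{Removing coordinates.} Given $u\in U_0$, let $x$ initially be its restriction to $\{i:q_i>2\}$. Record $y=y(x)$ and put
\[
\mathcal I=\{i:x_i\ne0,\ |P_iy|\ge\ve\pi_i(x)^{1/q_i}\}.
\]
If $\sum_{i\in\mathcal I}\pi_i(x)^{\alpha_i}|P_iy|^2\le\ve^2$, stop. Otherwise set the coordinates of $x$ in $\mathcal I$ to zero and repeat. In the latter case H\"older's inequality, used for each of the two exponents, gives $\ve^2<2(\sum_{i\in\mathcal I}\pi_i(x))^\alpha$. So $\sum_i\pi_i(x)$ drops by at least $\ve^{3/\alpha}$. The procedure therefore records at most $\ve^{-a_0}$ vectors $y_1,y_2,\dots$.

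Let $x$ be the final vector. The indices outside $\mathcal I$ contribute at most $\ve^2$ to the sum in \eqref{eq:witness}, so $\sup_U\ip{\Sigma_xh}h\le9\ve^2$. Partition $U_0$ according to the recorded sequence $(y_l)$ and the matrix $\bar Y_x$. The logarithm of the number of cells is at most $C(\ve^{-a_0}N'+N)\Log d\lesssim N\Log^2d$.

In each cell fix one element and let $x'$ be its final vector. Define
\[
\hat u=u-x+x',\qquad\mu_i=\frac1d+\pi_i(x')+\sum_l\bigl(|P_iy_l|/\ve\bigr)^{q_i},\qquad\Gamma_{ii}=2\mu_i^{\alpha_i/2}.
\]
Then $\hat u\in2U$, and \eqref{eq:sample} for $x$ and $x'$ gives the bound on $\|u-\hat u\|_A$. Each of the vectors $z=u-x$ and $z=x'$ satisfies $\pi_i(z)\le\mu_i$ whenever $\alpha_i>0$. Since $z_i^2=\pi_i(z)^{1+\alpha_i}$, we get $|\Gamma^{-1}z|\le1/2$, and (ii) follows. Finally $\sum_i\mu_i\le2+\ve^{-a_0-\max_iq_i}$, so \eqref{eq:young} gives (i).
\end{proof}

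Estimating each scale separately would now cost a logarithmic factor. To avoid it, we assemble all scales into martingales. For this we need a version of \eqref{eq:mm} for measures. It is essentially the known lower bound for Fernique's functional \cite{Tal}, and we include its short proof.

\begin{lem}\label{lem:fern}
Let $z$ be a random vector with finitely many values, all in $B_2^d$. There are partitions $\cB_j$ of its range with $|\cB_j|\le2d^22^{2^j}$, and a centered random vector $\xi$ which is a function of $z$, such that $\Ex e^{\ip h\xi}\le e^{|h|^2/2}$ for all $h\in\er^d$ and
\[
\Ex\sum_{j\ge0}2^{j/2}\diam\cB_j(z)\lesssim\Ex\ip\xi z+1/d.
\]
\end{lem}

\begin{proof}
Let $T$ be the support of $z$. Minimize $\Ex\max_{t\in T}(\ip Gt-\varphi(t))+\Ex\varphi(z)$ over $\varphi\in\er^T$. This expression is unchanged when a constant is added to $\varphi$, and it is at least $\Ex\varphi(z)-\min\varphi$. So a minimizer exists, and we normalize it to make the first expectation zero. Then $\varphi\ge0$, and $\Ex\max_{t\in T'}\ip Gt\le\max_{T'}\varphi$ for every nonempty $T'\subset T$.

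By the first order condition, the a.s.\ unique maximizing point $t(G)$ has the law of $z$. Put $\xi(t)=\Ex[G\mid t(G)=t]$ and $\xi=\xi(z)$. This vector is centered, it is subgaussian by Jensen's inequality, and $\Ex\ip\xi z=\Ex\varphi(z)$.

Split $T$ into at most $d^2+1$ sets according to the value of $\lfloor d\varphi\rfloor\wedge d^2$. Each such set $T'$ satisfies $\Ex\max_{T'}\ip Gt\le\min_{T'}\varphi+1/d$; for the last set this holds because $\Ex|G|\le d$. Apply \eqref{eq:mm} to each $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
For a Gaussian vector $Y$, Jensen's inequality gives $\Ex\|Y\|_q\ge\|(\Ex|Y_i|)_i\|_q$. This and its analogue for $p^*$ imply the lower bound.

Let $a$ be as in Lemma~\ref{lem:ell}. Let $\Lambda$ be a power of two with $C_0\Log^4d\le\Lambda<2C_0\Log^4d$, where $C_0=C_0(p,q)$ is sufficiently large. By homogeneity it suffices to show that
\[
\Ex\max_{u\in U_0}\ip g{F(u)}\lesssim_{p,q}1\qquad\text{if \eqref{eq:norm} holds with }\omega=\Lambda^{-3a-7}.
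\]
This gives the theorem with $\gamma=4(3a+7)$. Let $\bu$ be a maximizer, and discard the points of $U_0$ which it takes with probability zero. We regard $U_0$, with the law of $\bu$, as a probability space, and identify partitions with $\sigma$-fields.

Put $b_0=2a+1$, and let $b_1$ be the least integer larger than $b_0$ with $\Lambda^{b_1}\ge\ln|U_0|$. Since $|U_0|\le(8d+1)^d$, we have $b_1-b_0\lesssim\Log d$. Set
\[
L=\Lambda^{2a+1},\quad r=2a+5,\quad\delta_b=\Lambda^{-1-b/2},\quad\lambda_b=L\Lambda^{1-b},\quad\tau=\delta_{b_1}/d.
\]
If $C_0$ is large, then $\ln(3/\tau)\le\Lambda$ and $3\lambda_{b+r}\le\delta_b^2$.

\smallskip\noindent\emph{Step 1: a filtration.}
For $b_0\le b<b_1$ we construct increasing partitions $\cA_b$ of $U_0$ and maps $z_b\colon U_0\to B_2^d$. The map $z_b$ will take at most $\exp(\Lambda^{b+r})$ values on each cell of $\cA_b$. We start with the trivial partition $\cA_{b_0-1}$.

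Apply Lemma~\ref{lem:ell} with $\ve=\Lambda^{-2}$ and $N=\Lambda^{b-1}$. It gives at most $\exp(\Lambda^b)$ cells, and points $\hat u\in2U$, depending on $b$, with $\|u-\hat u\|_A\le\delta_b$. Refine $\cA_{b-1}$ by this partition and, if $b-r\ge b_0$, by the values of $z_{b-r}$. Let $\Gamma_b^2$ be the sum of the matrices $\Gamma^2$ obtained at the levels $b_0,\dots,b$. Then $\Gamma_b$ is constant on the current cells and increases with $b$, and
\begin{equation}\label{eq:Gamma}
|\Gamma_b^{-1}\hat u|\le1,\qquad|\Gamma_bz|^2\le L\quad\text{whenever }\sum_i|z_i|^{q_i}\le1.
\end{equation}
In particular $\|\Gamma_b\|^2\le L$. By \eqref{eq:norm} and \eqref{eq:Gamma},
\[
v(\Gamma_bX\Gamma_b)\le L\omega,\qquad\tr\bigl(\Gamma_bM(\hat u)\Gamma_b\bigr)\le4L.
\]
So, on each cell, Proposition~\ref{prop:local} applies to the matrix $\Gamma_bX\Gamma_b$ and the points $\Gamma_b^{-1}\hat u$, with $\kappa=\Lambda^{-4}$ and $N=\Lambda^{b-1}$. Note that $\sqrt{\kappa/N}\le\delta_b$ and $CN\Log d\le\Lambda^b$. Refine each cell by part (a), and call the result $\cA_b$. Then
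\[
\ln|\cA_b|\le\ln|\cA_{b-1}|+3\Lambda^b\le4\Lambda^b.
\]

Define the $\cA_b$-measurable matrices
\[
M_b=\Ex[M(\bu)\mid\cA_b],\qquad Q_b=\Gamma_bM_b\Gamma_b,\qquad\Theta_b=Q_b^{1/2}\Gamma_b^{-1}.
\]
We have $\tr Q_b\le L$ and $|\Theta_bh|=|M_b^{1/2}h|\le\|h\|_A$. Let $\Pi_b^-,\Pi_b^0,\Pi_b^+$ be the spectral projections of $Q_b$ for $[0,\delta_b^2)$, $[\delta_b^2,\lambda_b]$ and $(\lambda_b,\infty)$. The trace bound gives
\[
\operatorname{rank}\Pi_b^+\le\Lambda^{b-1},\qquad\operatorname{rank}\Pi_b^0\le\Lambda^{b+r-1}.
\]
Using volumetric nets, choose approximations $z_b^+(u),z_b(u)\in B_2^d$ of $\Pi_b^+\Theta_bu$ and $\Pi_b^0\Theta_bu$, with error at most $\tau$. On each cell they take at most $\exp(\Lambda^b)$ and $\exp(\Lambda^{b+r})$ values, respectively. This completes the construction. For $b\ge b_1$, let $\cA_b$ be the partition into points.

\smallskip\noindent\emph{Step 2: chaining.}
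Apply Lemma~\ref{lem:fern} to $z_b$, conditionally on each cell of $\cA_b$. We obtain an $\cA_{b+r}$-measurable vector $\xi_b$ which is centered and subgaussian given $\cA_b$. We also obtain partitions, and we write $\Delta_{b,j}(u)$ for the diameter of the cell of the $j$th partition which contains $z_b(u)$.

Let $\Lambda^b\le2^j<\Lambda^{b+1}$. Split each cell of $\cA_b$ according to $z_b^+$ and to this $j$th partition. Let $u,u'$ lie in one piece. By \eqref{eq:Gamma}, $|\Pi_b^-\Theta_bu|\le|\Pi_b^-\Theta_b\hat u|+\delta_b\le2\delta_b$, and the same holds for $u'$. Hence
\[
|M_b^{1/2}(u-u')|\le\Delta_{b,j}(u)+4\tau+4\delta_b.
\]
Put $\bar M=\Gamma_b\Ex[M(\hat\bu)\mid\cA_b]\Gamma_b$. By the definition of $\cA_b$, this matrix satisfies the first assumption of Proposition~\ref{prop:local}(b). Since $\hat u-\hat u'\in4U$,
\[
|\bar M^{1/2}\Gamma_b^{-1}(\hat u-\hat u')|=\Ex\bigl[|A(\hat\bu,\hat u-\hat u')|^2\bigm|\cA_b\bigr]^{1/2}\le|M_b^{1/2}(u-u')|+6\delta_b.
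\]
Moreover $|F(u)-F(\hat u)|=|A(u-\hat u,u+\hat u)|\le3\delta_b$. Part (b), applied on each piece, therefore gives a map $F_j\colon U_0\to F(U_0)$ with at most $\exp(C2^j)$ values and
\[
|F(u)-F_j(u)|\lesssim\Delta_{b,j}(u)+\delta_b.
\]

Now use Lemma~\ref{lem:chain} with $2^{j_0}=\Lambda^{b_0}$, $2^{j_1}=\Lambda^{b_1}$ and $\beta=2\omega$, and then Lemma~\ref{lem:fern}:
\[
\Ex\ip g{F(\bu)}\lesssim\Lambda^{b_0/2}\omega+\sum_{b_0\le b<b_1}\Bigl(\Lambda^{-1/2}+\frac1d+\Ex\ip{\xi_b}{z_b}\Bigr).
\]
Replacing $z_b$ by $\Pi_b^0\Theta_b\bu$ changes each summand by at most $\tau\sqrt d$. Put $Z=\sum_b\Theta_b^T\Pi_b^0\xi_b$. Since $b_1-b_0\lesssim\Log d$, Young's inequality gives
\begin{equation}\label{eq:Z}
\Ex\ip g{F(\bu)}\le C+C\,\Ex\ip Z\bu\lesssim1+\sum_i\Ex|Z_i|^{q_i}.
\end{equation}

\smallskip\noindent\emph{Step 3: the martingale estimate.}
Split the sum defining $Z$ according to the residue of $b$ modulo $r$. As $r$ depends only on $p,q$, it suffices to treat one part $Z'$. From now on $b$ runs over the corresponding residue class. The summands of $Z'$ are martingale differences. Given $\cA_b$, the $i$th coordinate of the $b$th summand is subgaussian with variance parameter $(B_b)_{ii}$, where
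\[
B_b=\Theta_b^T\Pi_b^0\Theta_b=\Gamma_b^{-1}Q_b\Pi_b^0\Gamma_b^{-1}.
\]
For $\rho\ge2$, the Burkholder--Rosenthal inequality \cite{Bu} bounds the $\rho$th absolute moment of a martingale by $C_\rho$ times the sum of two terms: the $(\rho/2)$th moment of the sum of conditional variances, and the sum of the $\rho$th absolute moments of the differences. Thus
\begin{equation}\label{eq:burk}
\Ex|Z_i'|^{q_i}\lesssim_{p,q}\Ex\Bigl(\sum_b(B_b)_{ii}\Bigr)^{q_i/2}.
\end{equation}

It remains to compare $\sum_bB_b$ with $M(\bu)$. For $M$ positive semidefinite and $H$ positive definite, let $\cK(M,H)=M(M+H)^{-1}M$. Then $0\le\cK(M,H)\le M$. The formula
\[
\ip{\cK(M,H)h}h=\sup_y\bigl(2\ip{Mh}y-\ip{(M+H)y}y\bigr)
\]
shows that $\cK$ is convex in $M$ and decreasing in $H$. Furthermore,
\[
\cK(M_b,\lambda\Gamma_b^{-2})=\Gamma_b^{-1}Q_b^2(Q_b+\lambda I)^{-1}\Gamma_b^{-1}\qquad(\lambda>0).
\]
The function $\frac x{x+\delta_b^2}-\frac x{x+3\lambda_b}$ is nonnegative for $x\ge0$, and is at least $1/4$ on $[\delta_b^2,\lambda_b]$. Put $\cK_b=\cK(M_b,3\lambda_b\Gamma_b^{-2})$ for $b<b_1$ and $\cK_b=M(\bu)$ for $b\ge b_1$. Then
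\[
\tfrac14B_b\le\cK(M_b,\delta_b^2\Gamma_b^{-2})-\cK_b\le\Ex[\cK_{b+r}\mid\cA_b]-\cK_b.
\]
If $b+r<b_1$, the second inequality follows from Jensen's inequality and $3\lambda_{b+r}\Gamma_{b+r}^{-2}\le\delta_b^2\Gamma_b^{-2}$. Otherwise it follows from $\cK(M,H)\le M$. Telescoping yields
\begin{equation}\label{eq:tail}
\Ex\Bigl[\sum_{b'\ge b}B_{b'}\Bigm|\cA_b\Bigr]\le4\,\Ex[M(\bu)\mid\cA_b].
\end{equation}

Fix $i$. Put $\rho=q_i/2$, $s_b=\sum_{b'\le b}(B_{b'})_{ii}$ and $s=\sum_b(B_b)_{ii}$. Note that $s_b$ is $\cA_b$-measurable. If $\rho>1$, convexity and summation by parts give
\[
s^\rho\le\rho\sum_b(B_b)_{ii}s_b^{\rho-1}=\rho\sum_b\bigl(s_b^{\rho-1}-s_{b-r}^{\rho-1}\bigr)\sum_{b'\ge b}(B_{b'})_{ii}.
\]
By \eqref{eq:tail}, $\Ex s^\rho\le4\rho\,\Ex[s^{\rho-1}|P_i\bu|^2]$. H\"older's inequality then gives $\Ex s^\rho\le(4\rho)^\rho\,\Ex|P_i\bu|^{q_i}$. For $\rho=1$ this bound is immediate from \eqref{eq:tail}. Combining it with \eqref{eq:burk} and \eqref{eq:norm}, we obtain
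\[
\sum_i\Ex|Z_i'|^{q_i}\lesssim_{p,q}\Ex\sum_i|P_i\bu|^{q_i}\le1.
\]
In view of \eqref{eq:Z}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pattern}]
The entries within each row are independent, so $\Ex(Xt)_i^2=\sum_ja_{i,j}^2t_j^2$. By convexity, $D_1=\max_j\|(a_{i,j})_i\|_q$, and likewise $D_2=\max_i\|(a_{i,j})_j\|_{p^*}$. Assume that $\max_{i,j}|a_{i,j}|=1$ and let $|w|\le1$. Every row and column of $A_w=(a_{i,j}w_{\phi(i,j)})$ has Euclidean norm at most one, and $\|A_w\|_{\HS}^2\le k$. Hence $v_{p,q}(X)\le k^{1/(p^*\wedge q)}$, and Theorem~\ref{thm:pq} gives the first assertion.

In the second case $Xt$ and $X^Ts$ have the laws of $|t|G$ and $|s|G$. Also $\sigma(X)=\sqrt n$ and $v(X)\le\sqrt k$. Apply Theorem~\ref{thm:chevet} with $J=\lceil8/\ve\rceil$.
\end{proof}

\end{document}
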